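\documentclass[12pt]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}
\title{Classification of uniformly accelerated reference frames and their redshift drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-rotating reference frames in Minkowski space-time whose observers all undergo hyperbolic motion with the same acceleration $a$, without assuming a symmetry or a common direction of motion. On an open dense set there are two types, generated by plane curves and by spacelike surfaces of curvature $-a^2$. The redshift along the acceleration obeys $\dd z/\dd\tau=\pm az$ exactly in the first type, and acquires an extra drift in the second. We obtain sharp upper and lower bounds on the drift that hold in every frame, and we find all frames that cover the whole space-time.
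\end{abstract}

\maketitle

\section{Introduction}

A single uniformly accelerated observer moves on a hyperbola. A uniformly accelerated reference frame requires a family of such observers, and relativity offers more than one way to choose it. Rigidity leads to the Rindler frame \cite{Rindler}, in which the acceleration depends on position and the redshift between two observers is constant. Equal accelerations lead to families in which distances change, as in the problem of two rockets joined by a thread \cite{DewanBeran}. Which frames does the second choice allow? And how much of their redshift drift is fixed by the acceleration alone?

Huang and Guo \cite{HuangGuo} built a frame from translates of one hyperbola, and Huang \cite{Huang} found that its redshift varies exponentially with proper time. Huang and Sun \cite{HuangSun} considered a spherical version. Chang and Zhu \cite{ChangZhu} formulated the problem in the 3+1 formalism. Assuming that all observers move along one axis, they derived three equations for the metric, gave two solutions, and calculated the redshift drift for one of them. All these frames are essentially two-dimensional.

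There is a related problem in classical geometry. A family of circles in Euclidean 3-space that is orthogonal to a family of surfaces is called a cyclic system, and Ribaucour connected the cyclic systems of equal circles with pseudospherical surfaces \cite{Eisenhart}. In 2+1 dimensions, our classification is the Lorentzian counterpart of that result. Cyclic systems with no condition on the radii have been studied in higher dimensions \cite{HTZ}. We also use the idea of a partial tube \cite{CarterWest,Tojeiro}. We are not aware of an earlier classification for equal accelerations in 3+1 or more dimensions.

Here we drop the assumption of a common axis and solve the problem of Ref.~\cite{ChangZhu} in every dimension. We find that the frames fall into two types. The earlier frames all belong to the first, and the second obeys a different drift law. Let $z_{\rm r}$ and $z_{\rm f}$ be the redshifts of co-moving sources at distance $\ell$ directly behind and ahead of a detector. If the frame is regular along the detector for a proper time $\Delta$ before and after the measurement, we show that
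\begin{equation}
a^2\;\leq\;\cA\equiv\lim_{\ell\to0}\frac{1}{2\ell}\left(\frac{\dd z_{\rm r}}{\dd\tau}+\frac{\dd z_{\rm f}}{\dd\tau}\right)\;\leq\;a^2\coth^2(2a\Delta). \label{main}
\end{equation}
Neither bound can be improved. For comparison, $\cA=0$ in the Rindler frame. We also prove that a frame covering all of space-time must have a common axis, while infinitely many frames without one cover the entire future of a spacelike hypersurface.

Section \ref{II} treats the redshift for one pair of observers. Section \ref{III} contains the construction and classification of the frames and the proof of Eq.~(\ref{main}). Explicit metrics are given in section \ref{IV}, and conclusions in section \ref{V}. We work in $\mathbb{R}^{d,1}$ with $d\geq2$, signature $(-,+,\dots,+)$ and $c=1$. All fields are smooth.

\section{Redshift drift between equally accelerated observers}\label{II}

An observer in hyperbolic motion has a four-velocity $u$ and a unit direction of acceleration $s$ that satisfy
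\begin{equation}
\frac{\dd u}{\dd\tau}=as,\qquad \frac{\dd s}{\dd\tau}=au, \label{hyp}
\end{equation}
with constant $a>0$. In this section, a detector $x_o(\tau)$ and a source $x_e(\tau')$ both obey Eq.~(\ref{hyp}) with the same $a$.

\subsection{Drift for an arbitrary pair}

We first derive the flat-space case of the general drift formula \cite{KK} in the form that we need. The vector $k=x_o-x_e$ from emission to reception is null. Define
\begin{equation}
r_o=-k\cdot u_o,\quad r_e=-k\cdot u_e,\quad
\cos\vartheta_o=\frac{k\cdot s_o}{r_o},\quad \cos\vartheta_e=\frac{k\cdot s_e}{r_e}.
\end{equation}
Put $Z=1+z=\dd\tau/\dd\tau'$ and $\Gamma=-u_o\cdot u_e$, and let a dot denote $\dd/\dd\tau$. Then $\dot k=u_o-u_e/Z$, and $k\cdot\dot k=0$ gives $Z=r_e/r_o$. From Eq.~(\ref{hyp}),
\begin{equation}
\dot r_o=1-\frac{\Gamma}{Z}-ar_o\cos\vartheta_o,\qquad
\dot r_e=\Gamma-\frac1Z-ar_o\cos\vartheta_e .
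\end{equation}
Let $v_\perp$ be the part of $u_e$ orthogonal to $k$ and $u_o$. Since $\dot k$ is orthogonal to $k$, it equals $-v_\perp/Z$ plus a multiple of $k$. Hence $2\Gamma-Z-1/Z=Z\,\dot k\cdot\dot k=|v_\perp|^2/Z$. Inserting these relations in $\dot z=(\dot r_e-Z\dot r_o)/r_o$, we get
\begin{equation}
\dot z=a\left[(1+z)\cos\vartheta_o-\cos\vartheta_e\right]+\frac{|v_\perp|^2}{r_e}. \label{pair}
\end{equation}
The last term is the drift caused by transverse motion, known as the Shklovskii effect \cite{Shklovskii}.

We say that the source is on the axis at a given instant if $\cos\vartheta_o=\epsilon=\pm1$. The value $\epsilon=1$ means a rear source and $\epsilon=-1$ a front source. In this case,
\begin{equation}
\dot z-\epsilon az=a(\epsilon-\cos\vartheta_e)+\frac{|v_\perp|^2}{r_e}. \label{axis}
\end{equation}
In particular, a rear source satisfies $\dot z\geq az$ at any distance.

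\subsection{Redshift for a coplanar pair}

Suppose that both worldlines lie in the $t$--$x$ plane and have the form
\begin{equation}
t=t_c+\frac1a\sinh a\tau,\qquad x=x_c+\frac1a\cosh a\tau,
\end{equation}
with arbitrary centers $(t_c,x_c)$. The quantity $x-\epsilon t$ is constant along the ray, so
\begin{equation}
e^{-\epsilon a\tau'}=e^{-\epsilon a\tau}+\epsilon aL,\qquad
L\equiv(\epsilon x_c-t_c)_o-(\epsilon x_c-t_c)_e .
\end{equation}
Differentiation gives
\begin{equation}
z=\epsilon aL\,e^{\epsilon a\tau},\qquad \dot z=\epsilon az. \label{exp}
\end{equation}
For centers on the line $t=0$, this is Huang's formula \cite{Huang}.

The observers of the hyperbolic metric of Ref.~\cite{ChangZhu} also have their centers on $t=0$, at $x_c=X$. They must therefore measure the redshift (\ref{exp}), whereas $\cosh a\tau$ appears there in place of $e^{a\tau}$. The difference comes from the last step of that calculation. The relation $\sinh a\tau=1/\sinh[-a(T+X)]$ of Ref.~\cite{ChangZhu} implies $\tanh[-a(T+X)/2]=e^{-a\tau}$, and with this substitution the preceding line gives $z=a(X-X')e^{a\tau}$.

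\subsection{Absence of constant redshifts}\label{IIC}

Can the terms of Eq.~(\ref{pair}) cancel over an interval of time, for some relative orientation of the two hyperbolas? Set $a=1$, and suppose that $z$ is a nonzero constant. With a suitable origin of proper time, $\tau'=\beta\tau$, where $\beta>0$ and $\beta\neq1$. Then
\begin{equation}
k=x_0+e^{\tau}l_+-e^{-\tau}l_--e^{\beta\tau}l'_++e^{-\beta\tau}l'_- .
\end{equation}
Here $x_0$ is the difference of the centers, and $l_\pm$, $l'_\pm$ are the initial values of $(u\pm s)/2$ for the two observers. They are null, with $l_+\cdot l_-=l'_+\cdot l'_-=-1/2$.

In $k\cdot k=0$, the coefficient of each exponential must vanish. The exponents $\pm(1+\beta)$ give $l_\pm\cdot l'_\pm=0$, so $l'_\pm=C^{\pm1}l_\pm$ with $C>0$. What remains is
\begin{align}
0={}&x_0\cdot x_0+2+2x_0\cdot l_+\,(e^{\tau}-Ce^{\beta\tau})-2x_0\cdot l_-\,(e^{-\tau}-C^{-1}e^{-\beta\tau})\nonumber\\
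&-Ce^{(\beta-1)\tau}-C^{-1}e^{(1-\beta)\tau}.
\end{align}
The exponents $\pm\max(1,\beta)$ occur only once, so $x_0\cdot l_\pm=0$. The last two terms then cannot cancel, which is a contradiction. Thus \emph{the redshift between two equally accelerated observers can stay constant only if it is zero}.

\section{Uniformly accelerated reference frames}\label{III}

A uniformly accelerated reference frame on an open set $\Omega\subset\mathbb{R}^{d,1}$ is a future-directed unit timelike field $u$ with two properties.
\begin{description}
\item[Axiom A] Every integral curve of $u$ obeys Eq.~(\ref{hyp}), with one constant $a>0$.
\item[Axiom B] The field $u$ is hypersurface-orthogonal, so that locally $u_\mu\dd x^\mu=-N\dd T$.
\end{description}
These are the requirements of Ref.~\cite{ChangZhu} without the restriction to one axis. That work also asks that inertial motion look like hyperbolic motion with reversed acceleration. This follows from axiom A: for a constant vector $V$, the components $-V\cdot u$ and $V\cdot s$ obey Eq.~(\ref{hyp}) with $-a$ in place of $a$.

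The quantity that separates the two types of frame is the vector $b$ in the decomposition
\begin{equation}
\nabla_su=hs+b,\qquad b\cdot s=b\cdot u=0. \label{b}
\end{equation}
The scalar $h$ is the rate of stretching along the acceleration, and $b$ is the shear between this direction and the transverse ones. We set $a=1$ wherever $a$ is not displayed.

\subsection{Construction of the frames}

Take a spacelike hypersurface $\Sigma$ with future unit normal $u$, a unit tangent field $s$, and induced connection $D$. For $\xi$ tangent to $\Sigma$, define
\begin{equation}
K\xi=\nabla_\xi u,\quad S\xi=D_\xi s,\quad \sigma(\xi)=s\cdot\xi,\quad \eta(\xi)=Ks\cdot\xi,\quad B\xi=S\xi+\sigma(\xi)s .
\end{equation}
The extrinsic curvature $K$ is symmetric, $S\xi\cdot s=0$, and
\begin{equation}
\nabla_\xi s=S\xi+\eta(\xi)u. \label{ds}
\end{equation}
By axiom A, the observer who starts at $p\in\Sigma$ follows
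\begin{equation}
\Phi(\tau,p)=p+\sinh\tau\,u+(\cosh\tau-1)\,s. \label{Phi}
\end{equation}
By axiom B, every frame arises locally in this way. We must find which pairs $(\Sigma,s)$ keep axiom B valid for $\tau\neq0$.

The velocity and the direction of acceleration at time $\tau$ are $u_\tau=\cosh\tau\,u+\sinh\tau\,s$ and $s_\tau=\sinh\tau\,u+\cosh\tau\,s$. From Eqs.~(\ref{ds}) and (\ref{Phi}),
\begin{equation}
\dd\Phi(\xi)=\xi+\sinh\tau\,K\xi+(\cosh\tau-1)\left[S\xi+\eta(\xi)u\right].
\end{equation}
Introduce the one-form and the operator
\begin{equation}
A=\sinh\tau\,\sigma+(\cosh\tau-1)\,\eta,\qquad J=1+\sinh\tau\,K+(\cosh\tau-1)B. \label{AJ}
\end{equation}
Then $u_\tau\cdot\dd\Phi(\xi)=A(\xi)$ and $s_\tau\cdot\dd\Phi(\xi)=s\cdot J\xi$. The components of $\dd\Phi(\xi)$ orthogonal to $u$ and $s$ are those of $J\xi$. Hence $u_\tau\cdot\dd\Phi=-(\dd\tau-A)$, and the Minkowski metric becomes
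\begin{equation}
g=-(\dd\tau-A)^2+|J\,\dd p|^2 .
\end{equation}
The map $\Phi$ is a local diffeomorphism exactly where $\det J\neq0$.

The Frobenius condition for $\dd\tau-A$ is
\begin{equation}
0=\dd_\Sigma A+A\wedge\partial_\tau A=\sinh\tau\,\dd\sigma+(\cosh\tau-1)(\dd\eta+\sigma\wedge\eta).
\end{equation}
Thus axiom B is equivalent to
\begin{equation}
\dd\sigma=0,\qquad \dd\eta+\sigma\wedge\eta=0. \label{forms}
\end{equation}
The first equation says that $S$, and hence $B$, is symmetric. The Codazzi equation $(D_\xi K)\zeta=(D_\zeta K)\xi$ then gives $\dd\eta(\xi,\zeta)=[K,S]\xi\cdot\zeta$. Also, $(\sigma\wedge\eta)(\xi,\zeta)=[K,B-S]\xi\cdot\zeta$. So Eq.~(\ref{forms}) is equivalent to
\begin{equation}
B=B^{\rm T},\qquad [K,B]=0. \label{comm}
\end{equation}
Commutation conditions of this kind are familiar from the Ribaucour transformation \cite{DT}.

By Eq.~(\ref{forms}), there are local functions $F>0$ and $\chi$ on $\Sigma$ with $\dd F=F\sigma$ and $\dd\chi=F\eta$. In terms of $F$, we have $s=D\ln F$ and $B={\rm Hess}\,F/F$. Define $T$ by
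\begin{equation}
\tanh\frac\tau2=\frac{TF}{2-T\chi}. \label{T}
\end{equation}
Differentiating the equivalent relation $2/T=F\coth(\tau/2)+\chi$, we find $\dd\tau-A=N\dd T$ with $N=4\sinh^2(\tau/2)/(FT^2)$. The metric in adapted coordinates is therefore
\begin{equation}
g=-N^2\dd T^2+|J\,\dd p|^2,\qquad N=\frac{4F}{(2-T\chi)^2-T^2F^2}. \label{metric}
\end{equation}
Eqs.~(\ref{Phi}) and (\ref{T}) give the transformation to inertial coordinates. The time dependence of every frame is now explicit, and it remains to solve Eq.~(\ref{comm}) on $\Sigma$.

\subsection{Classification of the frames}

\subsubsection{The unit eigenspace of $B$}

Since $S$ is symmetric and its image is orthogonal to $s$, we have $Ss=0$ and $Bs=s$. Let $E=\ker(B-1)$. By Eq.~(\ref{comm}), $K$ preserves $E$ and $E^\perp$. So $E$ contains $s$ and $Ks=hs+b$.

The ambient connection is flat, so the tangential part of the exterior derivative of Eq.~(\ref{ds}) gives $(D_\xi S)\zeta-(D_\zeta S)\xi=\eta(\xi)K\zeta-\eta(\zeta)K\xi$. For $B$, this reads
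\begin{equation}
(D_\xi B)\zeta-(D_\zeta B)\xi=\eta(\xi)K\zeta-\eta(\zeta)K\xi-\sigma(\xi)B\zeta+\sigma(\zeta)B\xi . \label{codB}
\end{equation}

Consider the part of $\Sigma$ where $b\neq0$. Put $m=b/|b|$ and $\cD={\rm span}(s,m)\subset E$. The dimension of $E$ is upper semicontinuous. It is therefore locally constant on an open dense subset, where $E$ is a smooth bundle, and we work there first. For a section $\zeta$ of $E$ and any $\xi$,
\begin{equation}
(D_\xi B)\zeta=(1-B)D_\xi\zeta\in E^\perp. \label{DB}
\end{equation}
If $\xi$ and $\zeta$ both lie in $E$, the left side of Eq.~(\ref{codB}) lies in $E^\perp$ and the right side in $E$. Both must vanish:
\begin{equation}
\eta(\xi)K\zeta-\eta(\zeta)K\xi=\sigma(\xi)\zeta-\sigma(\zeta)\xi,\qquad \xi,\zeta\in E. \label{alg}
\end{equation}
The choice $\xi=s$, $\zeta=m$ gives $hKm-|b|Ks=m$. Its component along $m$ is
\begin{equation}
h\,(Km\cdot m)-|b|^2=1. \label{det}
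\end{equation}
Hence $h\neq0$, $K$ preserves $\cD$, and $\det K|_{\cD}=1$.

Now let $\zeta\in E$ be orthogonal to $\cD$, so that $\sigma(\zeta)=\eta(\zeta)=0$. Eq.~(\ref{alg}) gives $K\zeta=0$ for $\xi=m$, and $hK\zeta=\zeta$ for $\xi=s$. So $\zeta=0$, and $E=\cD$ has dimension two, whatever the value of $d$.

Next, let $\xi,\xi'$ be sections of $E$ and let $\zeta\in E^\perp$. The right side of Eq.~(\ref{codB}) now lies in $E^\perp$, and so does $(D_\zeta B)\xi$. Taking the product with $\xi'$ and using the symmetry of $D_\xi B$, we get $\zeta\cdot(1-B)D_\xi\xi'=0$. With Eq.~(\ref{DB}), this shows that $D_\xi\xi'\in E$. Thus $\cD$ is totally geodesic. The distribution $\cD$ is smooth wherever $b\neq0$. By continuity it is totally geodesic and $K$-invariant, with $\det K|_{\cD}=1$, on that whole set.

On an open set where $b\equiv0$, we instead put $\cD={\rm span}(s)$. It is $K$-invariant, and it is totally geodesic because $Ss=0$.

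In both cases, $\cD$ is a totally geodesic distribution of rank $q=1$ or $2$ that contains $s$ and is preserved by $K$ and $S$, and $B=1$ on $\cD$. The complement $\cD^\perp$ is integrable, because it is tangent to the level sets of $F$ for $q=1$ and of $(F,\chi)$ for $q=2$.

\subsubsection{Normal forms}

We now integrate these distributions, adapting the decomposition into partial tubes of Ref.~\cite{Tojeiro} so that it also keeps track of $s$. Parametrize $\Sigma$ locally as $x(X,y)$, with the vectors $\partial_X$ spanning $\cD$ and the vectors $\partial_y$ spanning $\cD^\perp$. Let $P=\mathbb{R}u\oplus\cD$. For sections $\xi,\xi'$ of $\cD$, both $\nabla_\xi u=K\xi$ and $\nabla_\xi\xi'=D_\xi\xi'+(K\xi\cdot\xi')u$ lie in $P$. So the subspace $P\subset\mathbb{R}^{d,1}$ depends only on $y$.

Fix $X_0$ and put $Y(y)=x(X_0,y)$. This is a spacelike submanifold of dimension $d-q$ with normal space $P(y)$, and $x(X,y)-Y(y)\in P(y)$. For each fixed $X$, the vectors $x-Y$, $u$ and $s$ are normal fields along $Y$. Their derivatives are
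\begin{equation}
\partial_yx-\partial_yY,\qquad K\partial_yx,\qquad S\partial_yx,
\end{equation}
where we used $\eta=0$ on $\cD^\perp$. All three lie in $P(y)^\perp$, so the fields are parallel in the normal bundle of $Y$. Differentiating $x-Y$ with respect to $X$ shows that the fields $\partial_Xx$ are parallel too. Together with $u$, they span $P$. Hence $Y$ has flat normal bundle, that is, it has a parallel orthonormal normal frame $\nu_0,\dots,\nu_q$. The components of $x-Y$, $u$ and $s$ in this frame do not depend on $y$. Eq.~(\ref{Phi}) becomes
\begin{equation}
\Phi(\tau,X,y)=Y(y)+\sum_{\alpha=0}^q\hat\Phi^\alpha(\tau,X)\,\nu_\alpha(y), \label{tube}
\end{equation}
where $\hat\Phi$ is the map (\ref{Phi}) for a pair $(\hat\Sigma,\hat s)$ in $\mathbb{R}^{q,1}$ with $\hat B=1$.

For $q=1$, the condition $\hat B=1$ holds for every spacelike curve. For $q=2$, Eq.~(\ref{det}) and the Gauss equation say that $\hat\Sigma$ has intrinsic curvature $-1$, and $F$ satisfies
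\begin{equation}
{\rm Hess}\,F=F\cdot1,\qquad |DF|=F. \label{Buse}
\end{equation}
A solution of the first equation is fixed by its value and gradient at one point. In the hyperboloid model of the hyperbolic plane, the solutions are thus the restrictions of linear functions. The second equation selects the null ones. In other words, $\ln F$ is a Busemann function, and $\hat s$ is tangent to the geodesics that issue from one point at infinity.

Conversely, take any such $(\hat\Sigma,\hat s)$ and any $Y$ with a parallel normal frame, and consider the points where Eq.~(\ref{tube}) is an immersion at $\tau=0$. Along the $X$ directions, $B=1$ and $K=\hat K$. Along the $y$ directions, the derivatives of $x$, $u$ and $s$ are $(1+M_x)\partial_yY$, $M_u\partial_yY$ and $M_s\partial_yY$, where the $M$'s are shape operators of $Y$. They are symmetric, and they commute by the Ricci equation for a flat normal bundle. So $K=M_u(1+M_x)^{-1}$ and $B=M_s(1+M_x)^{-1}$ on these directions, and Eq.~(\ref{comm}) holds.

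We have proved the following classification, in which we restore $a$. \emph{Near each event of an open dense subset of $\Omega$, a uniformly accelerated frame has the form (\ref{tube}), with data of one of two types.}
\begin{description}
\item[Type I] $\hat\Sigma$ is a spacelike curve in $\mathbb{R}^{1,1}$, and $\hat s$ is its unit tangent. The base $Y$ is a spacelike submanifold of dimension $d-1$ with flat normal bundle.
\item[Type II] $\hat\Sigma$ is a spacelike surface of curvature $-a^2$ in $\mathbb{R}^{2,1}$, and $\hat s$ is the gradient of a Busemann function. The base $Y$ is a spacelike submanifold of dimension $d-2$ with flat normal bundle.
\end{description}
\emph{Type I applies at every event near which $b\equiv0$, and type II at every event where $b\neq0$. Conversely, all such data define frames near the points where the map (\ref{tube}) is regular.}

For $d=3$, the base of a type II frame is an arbitrary spacelike curve. If $y$ is its arc length, then $\dd\nu_\alpha/\dd y=\kappa_\alpha(y)\,\dd Y/\dd y$, and
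\begin{equation}
g=\hat g+\left[1+\kappa_\alpha(y)\hat\Phi^\alpha\right]^2\dd y^2 .
\end{equation}
Here $\hat g$ is the metric (\ref{metric}) in 2+1 dimensions, and the three functions $\kappa_\alpha$ are free. The frames of Refs.~\cite{HuangGuo,ChangZhu} are of type I with a plane as base. Spherically symmetric frames are of type I with a sphere as base.

\subsection{Features of the frames}

\subsubsection{Caustics}

Suppose that the worldline through an event stays in $\Omega$ for $|\tau|<\Delta$, and take $\Sigma$ through that event. The flow of a smooth vector field is a local diffeomorphism, so $J$ is invertible on this worldline for $|\tau|<\Delta$.

If $b\neq0$ at the event, then $K|_{\cD}$ has determinant one and is not a multiple of the identity. Its eigenvalues are $\pm\coth\delta$ and $\pm\tanh\delta$, with a common sign and some $\delta>0$. Since $B=1$ on $\cD$,
\begin{equation}
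J|_{\cD}=\cosh\tau+\sinh\tau\,K|_{\cD}. \label{JD}
\end{equation}
This operator is singular at $\tau=\mp\delta$, where neighboring worldlines focus. Hence $\delta\geq\Delta$. If $\psi$ is the angle between $s$ and an eigenvector of $K|_{\cD}$, then
\begin{equation}
|b|=\frac12(\coth\delta-\tanh\delta)\,|\sin2\psi|=\frac{|\sin2\psi|}{\sinh2\delta}. \label{bdelta}
\end{equation}
Restoring $a$, we obtain at every event of every frame
\begin{equation}
|b|\leq\frac{a}{\sinh(2a\Delta)}. \label{bbound}
\end{equation}
In particular, \emph{if $\Omega$ contains the complete worldline of each of its observers, then $b\equiv0$ and the frame is of type I near every event.}

\subsubsection{Redshift drift}

Consider a detector at $x$ and the co-moving source that passes through $x-\ell(u+\epsilon s)$. This source is on the axis, with $r_o=\ell$. By Eqs.~(\ref{hyp}) and (\ref{b}),
\begin{equation}
u_e=u-\ell\left[(a+\epsilon h)s+\epsilon b\right]+O(\ell^2).
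\end{equation}
It follows that $z=(h+\epsilon a)\ell+O(\ell^2)$ and $v_\perp=-\epsilon\ell b+O(\ell^2)$. In the rest space of the source, the direction of the ray and $\epsilon s_e$ are unit vectors that differ by $O(\ell)$. So $\epsilon-\cos\vartheta_e=O(\ell^2)$, and Eq.~(\ref{axis}) gives
\begin{equation}
\dot z=\epsilon az+|b|^2\ell+O(\ell^2). \label{law}
\end{equation}
The stretching rate $h$ cancels in the average over the rear and front sources:
\begin{equation}
\cA=a^2+|b|^2. \label{mean}
\end{equation}
Eqs.~(\ref{bbound}) and (\ref{mean}) prove Eq.~(\ref{main}). The derivation of Eq.~(\ref{mean}) did not use axiom B, so the lower bound also holds for rotating families of observers.

When $b\equiv0$ on $\Omega$, the drift law is exact. By Eq.~(\ref{tube}) with $q=1$, the plane field $P={\rm span}(u,s)$ is locally constant along each of its own planes. On a straight segment in $\Omega$ that is tangent to $P$ at one point, the set where $P$ keeps that value is open and closed. So $P$ is constant on the segment. For the ray from a source on the axis, this means that the source and the detector move in one plane, and by continuity they accelerate toward the same side. Therefore \emph{Eq.~(\ref{exp}) holds in every frame with $b\equiv0$, for every source on the axis whose ray lies in $\Omega$.} By Eq.~(\ref{law}), the law $\dot z=\epsilon az$ fails in all other frames. Table \ref{tab} collects the results.

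\begin{table}[h]
\caption{Drift of the redshift of a source on the axis, and the mean drift $\cA$ per unit distance. The Rindler frame has unequal accelerations and is listed for comparison.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcc}
Frame & $\dd z/\dd\tau$ & $\cA$\\
\hline
Rindler \cite{Rindler} & $0$ & $0$\\
Type I, including Refs.~\cite{HuangGuo,ChangZhu} & $\epsilon az$ & $a^2$\\
Type II & $\epsilon az+|b|^2\ell+O(\ell^2)$ & $a^2+|b|^2\leq a^2\coth^2(2a\Delta)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Frames covering the whole space-time}

Let $\Omega=\mathbb{R}^{d,1}$. All worldlines are complete, so the frame is of type I near every event. By the argument just given, the smooth plane field $P$ equals $P(y)$ on the whole affine plane $Y(y)+P(y)$.

Suppose that $Y$ has a nonzero shape operator at some point. Then $\nabla_\zeta\nu=\lambda\zeta$ there, for a parallel normal field $\nu$, a tangent vector $\zeta\neq0$ and a number $\lambda\neq0$. The map $y\mapsto Y(y)-\nu(y)/\lambda$ has zero derivative along $\zeta$. Since $P(y)$ is the value of the plane field at this image point, it also has zero derivative along $\zeta$. This forces $\nabla_\zeta\nu\in P$, a contradiction. Hence the $\nu_\alpha$ are constant. The field $P$ is then locally constant, and so constant, and $u$ does not depend on the transverse coordinates.

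Take $P$ to be the $t$--$x$ plane, with $s$ pointing toward increasing $x$. Since $Js=(\cosh\tau+h\sinh\tau)s$ never vanishes, $|h|\leq1$. The center of the hyperbola through an event is obtained by subtracting $s$ from the event. Its derivative along $u$ is zero. Its derivative along $s$ is $s-hu$, which is not timelike and has a positive $x$ component. Each worldline crosses $t=0$ once, so the centers form a smooth graph $(t_c,x_c)=(\varphi(X),X)$ over an open interval, with $|\varphi'|\leq1$. The worldlines are
\begin{equation}
x=X+\sqrt{a^{-2}+[t-\varphi(X)]^2}. \label{entire}
\end{equation}
For any such $\varphi$, the right side has a positive derivative with respect to $X$. The worldlines thus fill the plane exactly when, at each $t$, it tends to $\pm\infty$ at the two ends of the interval. This cannot happen at a finite end, where $\varphi$ is bounded. It is automatic as $X\to+\infty$, and as $X\to-\infty$ it is equivalent to $X+|\varphi(X)|\to-\infty$.

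We conclude that \emph{the frames covering all of Minkowski space-time are, up to a Poincar\'e transformation, exactly those of Eq.~(\ref{entire}), with constant transverse coordinates and with}
\begin{equation}
\varphi\in C^\infty(\mathbb{R}),\qquad |\varphi'|\leq1,\qquad \lim_{X\to-\infty}\left(X+|\varphi(X)|\right)=-\infty .
\end{equation}
The Huang--Guo frame is $\varphi=0$. Axiom B is needed for this conclusion, since the rotating field $u=(\sqrt{1+t^2},\,t\cos x^3,\,t\sin x^3,\,0)$ satisfies axiom A everywhere.

\section{Explicit solutions}\label{IV}

\subsection{General metric with a common axis}

For motion along one axis, the metric is $-N^2\dd T^2+\gamma^2\dd X^2$ plus a flat transverse part. With $G$ the rapidity of $u$, the equations of Ref.~\cite{ChangZhu} are
\begin{equation}
\partial_XN=N\gamma,\qquad \partial_TG=N,\qquad \partial_XG=\frac{\partial_T\gamma}{N}. \label{CZ}
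\end{equation}
Every solution with $N,\gamma>0$ defines a frame, because Eq.~(\ref{CZ}) makes the forms $\dd(t\pm x)=e^{\pm G}(N\dd T\pm\gamma\dd X)$ closed. Let $X$ be the arc length on one slice, and let $G_0(X)$ be the rapidity there. Then $h=G_0'$, $F=e^X$ and $\chi'=e^XG_0'$. Eq.~(\ref{metric}) gives
\begin{equation}
N=\frac{4e^X}{[2-T\chi(X)]^2-T^2e^{2X}},\qquad \gamma=\cosh\tau+G_0'\sinh\tau,\qquad G=G_0+\tau, \label{general}
\end{equation}
with $\tau$ from Eq.~(\ref{T}) and $G_0$ arbitrary. Up to separate reparametrizations of $T$ and $X$, this is the general local solution of Eq.~(\ref{CZ}). The hyperbolic and conformally flat metrics of Ref.~\cite{ChangZhu} are the cases in which the centers lie on a spacelike line and on a null line, respectively.

\subsection{An elementary metric of type II}

For $\rho>0$ and $v\in\mathbb{R}$, consider the surface in $\mathbb{R}^{2,1}$
\begin{equation}
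(t,x^1,x^2)=\left(\frac{\cosh v}{\sinh\rho},\ \coth\rho-\rho,\ \frac{\sinh v}{\sinh\rho}\right). \label{surf}
\end{equation}
It is a boost-invariant surface of constant curvature, of the kind studied in Refs.~\cite{HN,BSS}. Its unit normal is $u=(\coth\rho\cosh v,\ 1/\sinh\rho,\ \coth\rho\sinh v)$, and differentiation gives
\begin{equation}
K\partial_\rho=\frac{1}{\cosh\rho}\,\partial_\rho,\qquad K\partial_v=\cosh\rho\;\partial_v .
\end{equation}
With $w=\sinh\rho$, the induced metric is the half-plane metric $(\dd w^2+\dd v^2)/w^2$. The function $1/w$ solves Eq.~(\ref{Buse}), and so does its image $(w^2+v^2)/w$ under inversion in the unit circle. We choose the latter and integrate $\dd\chi=\dd F\circ K$, which gives
\begin{equation}
F=\sinh\rho+\frac{v^2}{\sinh\rho},\qquad \chi=\rho+v^2\coth\rho . \label{Fchi}
\end{equation}
With a straight line as base, the metric is
\begin{align}
g={}&-\frac{16F^2\,\dd T^2}{\left[(2-T\chi)^2-T^2F^2\right]^2}
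+\frac{(\cosh\rho\cosh\tau+\sinh\tau)^2}{\sinh^2\rho}\,\dd\rho^2\nonumber\\
&+\frac{(\cosh\tau+\cosh\rho\sinh\tau)^2}{\sinh^2\rho}\,\dd v^2+\dd y^2, \label{example}
\end{align}
where $\tau$ is given by Eq.~(\ref{T}).

On the initial slice, $s=D\ln F$ has orthonormal components $(w^2-v^2,\,2vw)/(w^2+v^2)$ along the principal directions. So Eq.~(\ref{bdelta}) applies with
\begin{equation}
\tan\frac\psi2=\frac{v}{\sinh\rho},\qquad \coth\delta=\cosh\rho .
\end{equation}
The observers with $v=(\sqrt2-1)\sinh\rho$ have $\psi=\pi/4$. They measure $\cA=\coth^22\delta$ at $\tau=0$, and $\delta$ takes every positive value as $\rho$ varies. Along such a worldline, $\Phi$ is injective and $J$ is invertible for $\tau>-\delta$. Hence $\Phi$ is a diffeomorphism on a neighborhood of the compact segment $|\tau|\leq\Delta$, for each $\Delta<\delta$. Letting $\delta$ decrease to $\Delta$ shows that the upper bound in Eq.~(\ref{main}) is sharp. The lower bound is attained by every frame of type I.

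This example also shows why the normal forms are asserted only on an open dense set. The surface and $F$ are even in $x^2$. Rotating them in the $x^2$--$x^3$ plane thus gives smooth data in $\mathbb{R}^{3,1}$. Away from the axis of rotation they are of type II with a circle as base, so Eq.~(\ref{comm}) holds everywhere by continuity. Close to the axis but off it, $b\neq0$, and its direction tends to the radial one. So ${\rm span}(s,b)$ has no limit on the axis, and neither normal form is regular there.

\subsection{Frames covering the future of a hypersurface}

By Eq.~(\ref{JD}), each observer with $b\neq0$ meets a caustic. However, all the caustics can lie in the past. Let $\hat\Sigma\subset\mathbb{R}^{2,1}$ be an entire convex spacelike graph with $\det K=1$, such as the surface (\ref{surf}). It is simply connected, so it has a local isometry to the hyperbolic plane. Pulling back a Busemann function gives a global solution of Eq.~(\ref{Buse}). Since $K>0$, the operator $J=\cosh\tau+\sinh\tau\,K$ is invertible for all $\tau\geq0$.

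Moreover, $\hat\Phi$ is proper on $\tau\geq0$. By convexity, we may choose inertial coordinates in which $t\geq0$ on $\hat\Sigma$. If $\hat\Phi(\tau,p)$ lies in a compact set $Q$, then $\tau\leq\max_Qt$, and $p$ lies in the part of the causal past of $Q$ with $t\geq0$, which is compact. The points with $\tau>0$ are exactly those mapped into the open region above $\hat\Sigma$. On them, $\hat\Phi$ is therefore a proper local diffeomorphism into that region, hence a covering. The region is simply connected, so $\hat\Phi$ is a diffeomorphism onto it. With a flat base, we obtain a frame on the entire future of $\hat\Sigma\times\mathbb{R}^{d-2}$.

Bonsante, Seppi and Smillie \cite{BSS} proved that the entire future-convex surfaces with $\det K=1$ are in bijection with the lower semicontinuous functions from the circle to $\mathbb{R}\cup\{+\infty\}$ that are finite at three or more points. Each of these surfaces gives frames as above. Unless it is a hyperboloid, it has a non-umbilic point. We can choose the Busemann function so that $s$ is not a principal direction at that point, and then $b\not\equiv0$.

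\section{Conclusions and discussions}\label{V}

We have determined the non-rotating frames whose observers share one constant acceleration. Apart from a nowhere dense set, each is built from a plane curve or from a surface of curvature $-a^2$, carried along a base with flat normal bundle. The metric and the transformation to inertial coordinates follow from these data by quadrature. The two metrics of Ref.~\cite{ChangZhu} are special cases of Eq.~(\ref{general}). The common axis assumed there is a consequence of the axioms if the frame covers the whole space-time, but not if it covers only the future of a hypersurface.

The redshift drift is present in all of these frames, and no nonzero redshift between their observers is constant. Along the acceleration, the exponential law found by Huang for one frame holds precisely when $b\equiv0$, which includes all frames with complete worldlines. In the other frames, the extra drift $|b|^2\ell$ is positive and is limited by the proper time to the nearest caustic.

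This bears on the experimental comparison proposed in Ref.~\cite{ChangZhu}. The drift of a single source depends on how the frame was prepared, through $h$, and can vanish at an instant. The average over a rear and a front source is at least $a^2\ell/c^3$ to first order in $\ell$, for any preparation. It therefore distinguishes the Rindler frame from every frame of equal accelerations.

\begin{thebibliography}{99}
\bibitem{Rindler} W. Rindler, Am. J. Phys. \textbf{34}, 1174 (1966).
\bibitem{DewanBeran} E. Dewan and M. Beran, Am. J. Phys. \textbf{27}, 517 (1959).
\bibitem{HuangGuo} C.-G. Huang and H.-Y. Guo, \emph{A new kind of uniformly accelerated reference frames}, arXiv:gr-qc/0604008.
\bibitem{Huang} C.-G. Huang (2008), result as quoted in Table I of Ref.~\cite{ChangZhu}.
\bibitem{HuangSun} C.-G. Huang and J.-R. Sun, \emph{Thermodynamic properties of spherically-symmetric, uniformly-accelerated reference frames}, Commun. Theor. Phys. \textbf{49}, 928 (2008).
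\bibitem{ChangZhu} Z. Chang and Q.-H. Zhu, \emph{Redshift drift in uniformly accelerated reference frame}, arXiv:1907.06332.
\bibitem{Eisenhart} L. P. Eisenhart, \emph{A Treatise on the Differential Geometry of Curves and Surfaces} (Ginn, Boston, 1909), chapter on cyclic systems.
\bibitem{HTZ} U. Hertrich-Jeromin, E.-H. Tjaden and M. T. Z\"urcher, \emph{On Guichard's nets and cyclic systems}, arXiv:dg-ga/9704003.
\bibitem{CarterWest} S. Carter and A. West, \emph{Partial tubes about immersed manifolds}, Geom. Dedicata \textbf{54}, 145 (1995).
\bibitem{Tojeiro} R. Tojeiro, \emph{A decomposition theorem for immersions of product manifolds}, Proc. Edinb. Math. Soc. \textbf{59}, 247 (2016).
\bibitem{KK} M. Korzy\'nski and J. Kopi\'nski, \emph{Optical drift effects in general relativity}, arXiv:1711.00584.
\bibitem{Shklovskii} I. S. Shklovskii, Sov. Astron. \textbf{13}, 562 (1970).
\bibitem{DT} M. Dajczer and R. Tojeiro, \emph{Commuting Codazzi tensors and the Ribaucour transformation for submanifolds}, Results Math. \textbf{44}, 258 (2003).
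\bibitem{HN} J. Hano and K. Nomizu, Math. Ann. \textbf{262}, 245 (1983).
\bibitem{BSS} F. Bonsante, A. Seppi and P. Smillie, \emph{Entire surfaces of constant curvature in Minkowski 3-space}, arXiv:1805.08024, Corollary C.
\end{thebibliography}
\end{document}
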